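\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\E{{\mathbb E}}
\def\LL{{\mathbb L}}
\def\OO{{\mathcal O}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Tri}{\mathrm{Tri}^N_d}
\newcommand{\hc}{\hat h_{\mathrm{crit}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

\title[A gap for the critical height]{A gap for the critical height of polynomial skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Noytaptim and Zhong located the families of quadratic polynomial skew products in which postcritically finite maps are Zariski dense. We prove a Bogomolov-type strengthening of their theorem, for regular triangular polynomial maps of every degree and dimension. There are three results.
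\begin{enumerate}
\item Outside an explicit finite union of linear spaces, formed by the \emph{twisted products}, the critical height of $F$ is comparable to $\max\{1,h(F)\}$. In particular it is bounded below by a positive constant, independent of the field of definition.
\item For every small $\varepsilon>0$, this union is exactly the Zariski closure of the set of maps of critical height less than $\varepsilon$.
\item The postcritically finite maps are exactly the twisted products of postcritically finite polynomials in one variable.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
An endomorphism of $\P^N$ is postcritically finite (PCF) if the forward images of its critical locus form a hypersurface. Baker and DeMarco \cite{BD13} proposed to treat PCF maps as special points of moduli space, and asked which subvarieties contain a Zariski dense set of them. For $N=1$, this dynamical Andr\'e--Oort problem was solved for curves of polynomials by Favre--Gauthier \cite{FG22} and for curves of rational maps by Ji--Xie \cite{JX23}. Subvarieties of any dimension are treated in \cite{DAO}.

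In higher dimension, Gauthier--Taflin--Vigny \cite{GTV} showed that PCF maps are not Zariski dense among endomorphisms of $\P^N$, nor among regular polynomial endomorphisms of $\A^2$. Gauthier--Taflin \cite{GT26} extended their method to other special pairs. These theorems hold away from an unspecified proper closed set, so they do not apply to a prescribed subfamily such as the skew products. For maps that restrict to the power map at infinity, Ingram \cite{In16} compared a critical height with a Weil height up to a bounded error. Such a comparison leaves room for points of small height.

The closest earlier result is due to Noytaptim and Zhong. They consider the quadratic skew products
\[
F(x,y)=(x^2+e,\ y^2+ax^2+bx+c),
\]
and prove \cite[Theorem 1.2]{NZ26} that an irreducible family of positive dimension with a Zariski dense set of PCF maps lies in
\begin{equation}\label{eq:NZ}
V(a,b)\ \cup\ V(a,c,e)\ \cup\ V(b,c,e).
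\end{equation}
In this article we replace PCF maps by maps of small critical height, and we remove the restrictions on the degree, the number of variables and the dimension of the family.

\subsection{Triangular maps and the critical height}
Fix $d\geq2$ and $N\geq1$. Let $\Tri$ be the affine space of maps $F=(f_1,\dots,f_N)$ with
\[
f_i=x_i^d+\sum_{j=2}^d a_{ij}(x_1,\dots,x_{i-1})\,x_i^{d-j},\qquad \deg a_{ij}\leq j.
\]
Every triangular polynomial map that extends to a degree $d$ endomorphism of $\P^N$ is affinely conjugate to such a map: one rescales and centers the variables in turn. For $N=2$ these are the regular polynomial skew products. If $F$ is defined over $\Qbar$, we write $h(F)$ for the Weil height of its vector of coefficients.

For a nonzero polynomial $Q$, put $F_*Q(w)=\prod_{F(z)=w}Q(z)$, with multiplicities. The canonical height of the divisor of $Q$ (cf.\ \cite{Zh95}) and the \emph{critical height} of $F$ are
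\[
\hat h_F(Q)=\lim_{n\to\infty}d^{-nN}h(F^n_*Q),\qquad \hc(F)=\hat h_F(\det DF).
\]
Details are given in Section \ref{sec:heights}. The critical height is nonnegative and vanishes on PCF maps. For $N=1$ it is the sum of the canonical heights of the critical points.

\begin{defn}\label{def:twisted}
The coordinate $f_i$ is \emph{twisted} if
\[
f_i=M_i^d\,p_i(x_i/M_i),\qquad M_i=\prod_{j<i}x_j^{\lambda_{ij}},
\]
where $p_i$ is a monic centered polynomial of degree $d$ in one variable, $\lambda_{ij}\in\Q_{\geq0}$, and $\lambda_{ij}=0$ unless $f_j=x_j^d$. We call $F$ a \emph{twisted product} of $p_1,\dots,p_N$ if all its coordinates are twisted.
\end{defn}

For $N=2$, the twisted products are the products $(p_1(x),p_2(y))$ and the maps
\[
\Bigl(x^d,\ y^d+\sum_{2\leq jm\leq d}c_j\,x^{jk}y^{d-jm}\Bigr),\qquad 1\leq k\leq m\leq d,\quad \gcd(k,m)=1.
\]
For $N=d=2$ they form the set \eqref{eq:NZ}. Examples of this kind appear in \cite{In16} and \cite{Zh26}.

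\subsection{Skew products of small critical height}
We prove the following theorem.

\begin{thm}\label{thm:main}
There are constants $c_1,c_2>0$, depending only on $d$ and $N$, such that every $F\in\Tri(\Qbar)$ which is not a twisted product satisfies
\[
c_1\max\{1,h(F)\}\ \leq\ \hc(F)\ \leq\ c_2\max\{1,h(F)\}.
\]
Moreover, for every $0<\varepsilon\leq c_1$, the Zariski closure of $\{F:\hc(F)<\varepsilon\}$ is exactly the set of twisted products.
\end{thm}

Thus neither the order of the lower bound nor the exceptional set can be improved. Every subvariety of $\Tri$ with a Zariski dense set of points of critical height less than $c_1$ consists of twisted products.

\begin{rmk}
The bound is uniform over $\Qbar$, so it does not follow from Northcott's theorem. For instance, the maps $(x^2,y^2+bx+c)$ with $bc\neq0$ all have critical height at least $c_1$, even when $b$ and $c$ are roots of unity. When $c=0$ the critical height can be arbitrarily small.
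\end{rmk}

The algebraic part of the proof also determines the PCF maps over $\C$, isolated ones included. For $N=d=2$ this recovers \cite[Theorem 1.2]{NZ26}.

\begin{cor}\label{cor:pcf}
A map $F\in\Tri(\C)$ is PCF if and only if it is a twisted product of PCF polynomials.
\end{cor}

\begin{rmk}
We do not compute $c_1$, because one step (Lemma \ref{lem:potential}) uses compactness. Our bound is uniform in $F$ only for the critical locus. For other hypersurfaces the constants of Proposition \ref{prop:height} depend on $h(F)$, so we do not prove the conjectures of DeMarco--Mavraki and Zhong discussed in \cite{NZ26}.
\end{rmk}

\subsection{Outline of the paper}
In Section \ref{sec:heights} we show that the critical height controls $h(F)$ up to a bounded error. This is a fibered version of an estimate of Ingram \cite{In12}, and it reduces the theorem to maps of bounded height.

In Section \ref{sec:degree} we show that if $F$ is not a twisted product, then the images of the critical locus reach any prescribed degree in a bounded number of steps. Here we regard $F$ near infinity as a non-archimedean system, a viewpoint used in \cite{DFR25}. The link between the shape of the postcritical set and homogeneity of the map goes back to Buff--Epstein--Koch \cite{BEK12}.

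These images have only boundedly many directions at infinity. In Section \ref{sec:gap} we show that such a hypersurface cannot have both large degree and small height. We use Baker's basis of polynomials built from iterates \cite{Ba06}, and bound the leading coefficients of all maximal minors of a Vandermonde-type matrix at once. Section \ref{sec:proof} assembles the proof.

\section{Heights of divisors}\label{sec:heights}

Throughout the paper we write $x=(x_1,\dots,x_{N-1})$, $y=x_N$, and
\[
F=(f(x),g(x,y)),\qquad g=y^d+\sum_{j=2}^da_j(x)y^{d-j},\qquad F^n=(f^n,g_n).
\]
We put $P=\frac1d\partial_yg$, which is monic in $y$. Monomials are ordered lexicographically, with later variables dominating, and $\lc(Q)$ is the leading coefficient of $Q$. Implied constants depend only on $d$ and $N$ unless we say otherwise.

\subsection{Absolute values and Mahler measures}
Let $K$ be a number field over which all the data are defined. For a place $v$ put $n_v=[K_v:\Q_v]/[K:\Q]$, and let $\|Q\|_v$ be the largest absolute value of a coefficient of $Q$. Fix a sufficiently divisible integer $C_0\geq2$, depending on $d$ and $N$, and put
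\[
\epsilon_v=\bigl|\log|C_0|_v\bigr|,\qquad \ell_v(F)=\log^+\|F\|_v+\epsilon_v.
\]
Then $\sum_vn_v\ell_v(F)=h(F)+O(1)$.

If $v$ is archimedean, let $(\xi,\eta)$ be a Haar-random point of the unit torus in $\C^{N-1}\times\C$, and let $\E$ denote expectation. If $v$ is non-archimedean, let $(\xi,\eta)$ be a point over an algebraically closed valued extension at which evaluation gives the Gauss norm; then $\E$ has no effect. Define
\[
m_v(Q)=\E\log|Q(\xi,\eta)|_v,\qquad h(Q)=\sum_vn_v\,m_v(Q).
\]
Mahler's inequality gives $m_v(Q)=\log\|Q\|_v+O(\epsilon_v\deg Q)$. For a function $\varphi$ of $x$ we write
\[
\E_n\varphi=d^{-n(N-1)}\,\E\sum_{f^n(x)=\xi}\varphi(x).
\]
Suppose $Q=q(x)\prod_i(y-y_i)$, where the $y_i$ are algebraic functions of $x$. Since
\[
F^n_*Q(\xi,\eta)=\pm\prod_{f^n(x)=\xi}q(x)^{d^n}\prod_i\bigl(\eta-g_n(x,y_i)\bigr),
\]
Jensen's formula in $\eta$ gives
\begin{equation}\label{eq:fiber}
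d^{-nN}m_v(F^n_*Q)=\E_n\Bigl(\log|q(x)|_v+d^{-n}\sum_i\log^+|g_n(x,y_i)|_v\Bigr).
\end{equation}

\subsection{The canonical height}
Let $\mathbb B$ be the polydisc $\{\log|x_i|_v\leq2i\,\ell_v(f),\ 1\leq i<N\}$. Considering the first coordinate that violates its bound shows that $f^{-1}(\mathbb B)\subseteq\mathbb B$. Hence, if $f^n(x)=\xi$, all of $x,f(x),\dots,f^n(x)$ lie in $\mathbb B$. For $x\in\mathbb B$ we have $\log^+|g(x,y)|_v=d\log^+|y|_v+O(\ell_v(F))$. Telescoping, we obtain
\begin{equation}\label{eq:telescope}
\log^+|g_t(x,y)|_v=d^{t-n}\log^+|g_n(x,y)|_v+O(\ell_v(F))
\end{equation}
whenever $f^n(x)=\xi$ and $0\leq t\leq n$.

\begin{lem}\label{lem:mahler}
For every $n\geq0$ and every nonzero polynomial $Q$,
\begin{enumerate}
\item $d^{-nN}m_v(F^n_*Q)\geq\log|\lc(Q)|_v$;
\item $d^{-nN}m_v(F^n_*Q)=m_v(Q)+O(\ell_v(F)\deg Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on $N$, allowing coefficients in any valued extension. The case of no variables is trivial. By \eqref{eq:fiber}, the left side is at least $\E_n\log|q|_v=d^{-n(N-1)}m_v(f^n_*q)$. As $\lc(q)=\lc(Q)$, this gives (1). By \eqref{eq:telescope} with $t=0$ and Jensen's formula, the right side of \eqref{eq:fiber} equals the average over $\eta$ of $\E_n\log|Q(x,\eta)|_v$, up to $O(\ell_v(F)\deg Q)$. Applying the induction hypothesis to $Q(\cdot,\eta)$ gives (2).
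\end{proof}

We have $\deg F_*Q=d^{N-1}\deg Q$. Applying (2) to $F^n_*Q$ therefore shows that the limit $\hat h_F(Q)$ exists and that
\begin{equation}\label{eq:tate}
\hat h_F(Q)=d^{-nN}h(F^n_*Q)+O\bigl(d^{-n}(h(F)+1)\deg Q\bigr).
\end{equation}
It is additive on products, satisfies $\hat h_F(F_*Q)=d^N\hat h_F(Q)$, and is nonnegative by (1) and the product formula. If $Q$ does not involve $y$, then $\hat h_F(Q)=\hat h_f(Q)$. Consequently
\begin{equation}\label{eq:split}
\hc(F)=\hc(f)+\hat h_F(P).
\end{equation}

\subsection{The critical height controls the Weil height}

\begin{prop}\label{prop:linear}
For all $F\in\Tri(\Qbar)$ we have $\hc(F)=O(h(F)+1)$ and $h(F)=O(\hc(F)+1)$.
\end{prop}

\begin{proof}
The first bound is \eqref{eq:tate} with $n=0$. For the second, \eqref{eq:split} and induction on $N$ reduce us to proving
\begin{equation}\label{eq:linear}
\sum_vn_v\log^+\|g\|_v=O\bigl(\hat h_F(P)+h(f)+1\bigr).
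\end{equation}

Give the coefficient of $y^{d-j}$ in a monic centered polynomial the weight $j$. The elementary symmetric functions of the critical values are then weighted homogeneous polynomials over $\Q$, of weights $d,2d,\dots,(d-1)d$. They vanish simultaneously only at $y^d$. By the Nullstellensatz and the choice of $C_0$, for each $x$ there is a root $c$ of $P(x,\cdot)$ such that
\[
\log|g(x,c)|_v\geq\tfrac dj\log|a_j(x)|_v-O(\epsilon_v)\qquad\text{for all }j.
\]

Put $\alpha_v=\max_j\frac1j\log^+\|a_j\|_v$. There is $r=\alpha_v+O(\ell_v(f))\geq0$ such that, for $x\in\mathbb B$ and $\log|y|_v>r$,
\[
\log|g(x,y)|_v-r\geq d\,(\log|y|_v-r).
\]
Hence $\log^+|g_n(x,c)|_v\geq d^{n-1}(\log|g(x,c)|_v-r)$ whenever $f^n(x)=\xi$ and $n\geq1$; the inequality is trivial if its right side is not positive.

Suppose $\alpha_v>0$, and choose $j$ realizing the maximum. Lemma \ref{lem:mahler}(2) for $f$ gives $\E_n\log|a_j|_v\geq j\alpha_v-O(\ell_v(f))$. By \eqref{eq:fiber},
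\[
d^{-nN}m_v(F^n_*P)\geq\frac{d-1}{d}\,\alpha_v-O(\ell_v(f)).
\]
This also holds if $\alpha_v=0$, as the left side is nonnegative. Since $\log^+\|g\|_v\leq d\alpha_v$, summing over $v$ and letting $n\to\infty$ proves \eqref{eq:linear}.
\end{proof}

\section{Degree growth of the critical locus}\label{sec:degree}

In this section $N\geq2$, $k$ is an algebraically closed field of characteristic zero, and $F\in\Tri(k)$. Let $Q_n$ be the squarefree part of $F^n_*P$, taken monic in $y$. It is the reduced equation of $F^n(V(P))$.

\begin{prop}\label{prop:degree}
For every $B\geq1$ there is $n_0=n_0(N,B)$ with the following property. If $\deg Q_n\leq B$ for all $0\leq n\leq n_0$, then the coordinate $g$ is twisted.
\end{prop}

The coordinate $g=y^d$ is twisted, so we assume $g\neq y^d$ for the rest of the section.

\subsection{Expansions at infinity}\label{sec:expansions}
Order $\Gamma=\Q^{N-1}$ lexicographically, with later coordinates dominating. Let $\LL$ be the field of Hahn series $\sum_{\gamma\in\Gamma}c_\gamma x^\gamma$ over $k$ whose support contains no infinite increasing sequence. It is algebraically closed and contains $k(x)$. If $s$ has leading term $cx^\gamma$, put $\ord s=-\gamma$. Let $\OO$ be the valuation ring, and write $[t]\in k$ for the residue of $t\in\OO$.

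The leading term of $f_i$ is $x_i^d$. So the substitution $x\mapsto f(x)$ extends, by the binomial series, to a field endomorphism $\sigma$ of $\LL$. It multiplies orders by $d$ and preserves leading coefficients.

Let $\lambda\in\Gamma$ be the largest of the vectors $-\ord(a_j)/j$ with $a_j\neq0$, and let $j_0$ be an index realizing it. Let $m$ be the least positive integer with $m\lambda\in\Z^{N-1}$. Then $m$ divides $j_0$, so $m\leq d$.

\begin{defn}
A polynomial $Q\in k[x,y]$, monic of degree $D$ in $y$, is \emph{admissible} if its total degree is $D$ and $x^{-D\lambda}Q(x,x^\lambda z)\in\OO[z]$. The reduction $\overline Q\in k[z]$ of the latter polynomial is the \emph{shadow} of $Q$.
\end{defn}

Each root $s\in\LL$ of an admissible $Q$ has $s/x^\lambda\in\OO$, and the roots of $\overline Q$ are the numbers $\bar s=[s/x^\lambda]$. Monic factors of admissible polynomials are admissible. The coefficient of $z^{D-j}$ in $\overline Q$ vanishes unless $m\mid j$.

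The polynomial $g$ is admissible, and we put $p=\overline g$. Then $p$ is monic and centered, $p\neq z^d$, and its nonzero coefficients are among those of $g$. Also $p(\omega z)=\omega^dp(z)$ whenever $\omega^m=1$.

\begin{lem}\label{lem:shadow}
For every $n$, the polynomial $g_n$ is admissible with shadow $p^n$, the $n$-th iterate of $p$. The polynomial $Q_n$ is admissible, and $\overline{Q_n}$ has at most $d^2$ distinct roots.
\end{lem}

\begin{proof}
The first assertion follows by induction from $g_{n+1}=g(f^n,g_n)$, because $x^{-jd^n\lambda}\sigma^n(a_j)$ and $x^{-j\lambda}a_j$ have the same residue.

Let $Q$ be admissible. Then
\[
F_*Q(x,y)=\pm\prod_{f(x')=x}\ \prod_{Q(x',s)=0}\bigl(y-g(x',s)\bigr),
\]
where $x'$ ranges over $\LL^{N-1}$, and the total degree of $F_*Q$ equals its degree in $y$. Solving $f(x')=x$ one coordinate at a time shows that $x'_i$ has leading term $\zeta_ix_i^{1/d}$ with $\zeta_i^d=1$. Choose $\theta$ with $\theta^m=\prod_i\zeta_i^{m\lambda_i}$. Each root of $Q(x',\cdot)$ is $\theta z\,x^{\lambda/d}$ plus lower terms, for a root $z$ of $\overline Q$. Then $g(x',s)$ is $\theta^dp(z)x^\lambda$ plus lower terms, and $(\theta^d)^m=1$.

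So $\pm F_*Q$ is admissible, and the roots of its shadow have the form $\omega p(z)$ with $\omega^m=1$. By induction, each root of $\overline{Q_n}$ is $\omega p^n(c)$ with $\omega^m=1$ and $p'(c)=0$. There are at most $m(d-1)\leq d^2$ such numbers.
\end{proof}

\subsection{Technical lemmas}
In the next two lemmas, $\tilde g\in\OO[z]$ is monic and centered, with reduction $p$. We write $e(a)$ for the local degree of $p$ at $a\in k$.

\begin{lem}\label{lem:spread}
Let $S\subset\OO$ be a finite set of at least two elements, all with residue $a$. Suppose that $S$ contains every critical point of $\tilde g$ with residue $a$. Put $\kappa=\min_{t,t'\in S}\ord(t-t')$. Then $\ord(\tilde g(t)-\tilde g(t'))=e(a)\kappa$ for some $t,t'\in S$.
\end{lem}

\begin{proof}
Put $e=e(a)$, fix $t'\in S$, and choose $u\in\LL$ of order $\kappa$. Exactly $e-1$ critical points of $\tilde g$ have residue $a$, counted with multiplicity. Factoring $\tilde g'$ and integrating, we find that
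\[
u^{-e}\bigl(\tilde g(t'+uw)-\tilde g(t')\bigr)
\]
lies in $\OO[w]$ and reduces to a polynomial $\pi$ of degree $e$. The set $W=\{[(t-t')/u]:t\in S\}$ has at least two elements and contains all critical points of $\pi$. If $\pi$ vanished on $W$, then $\pi$ would have no nonzero critical value. It would then have only one root, a contradiction. So $\pi$ is nonzero at some point of $W$, which is the assertion.
\end{proof}

The next lemma is a form of the classical fact that a monic centered polynomial with prescribed critical multiplicities is locally determined by its critical values.

\begin{lem}\label{lem:rigid}
Let $S\subset\OO$ contain the critical points of $\tilde g$, and suppose that $t\mapsto[t]$ is injective on $S$. Let $\rho\in\Gamma_{>0}\cup\{\infty\}$, and suppose that $\ord(\tilde g(t)-p([t]))\geq\rho$ for all $t\in S$. Then every coefficient of $\tilde g-p$, and every $t-[t]$ with $t\in S$, has order at least $\rho$.
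\end{lem}

\begin{proof}
Let $\beta>0$ be the least order of a coefficient of $\tilde g-p$. Let $c$ be a critical point of $\tilde g$, and put $e=e([c])$. By injectivity, $\tilde g$ has local degree $e$ at $c$, so
\[
\tilde g(z)=\tilde g(c)+(z-c)^eu(z),\qquad u\in\OO[z].
\]
The point $c$ is a root of $\tilde g^{(e-1)}$, whose reduction has a simple root at $[c]$. Hence $\ord(c-[c])\geq\beta$.

Suppose $\beta<\rho$. The displayed formula shows that $(\tilde g-p)^{(i)}([c])$ has order at least $\min\{2\beta,\rho\}>\beta$ for $0\leq i\leq e-2$. Divide $\tilde g-p$ by an element of order $\beta$ and reduce. We obtain a nonzero polynomial of degree at most $d-2$ that is divisible by $p'$, which is absurd.

So $\beta\geq\rho$, and the critical points satisfy the conclusion. If $t\in S$ is not critical, then $p'([t])\neq0$ by injectivity. Therefore $\ord(t-[t])=\ord(p(t)-p([t]))\geq\rho$.
\end{proof}

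The two-variable form of the following functional equation occurs in \cite{Zh26}.

\begin{lem}\label{lem:monomial}
If $T\in k[x]$ is nonzero and $T\circ f=T^d$, then $T$ is a constant times a monomial in variables $x_j$ for which $f_j=x_j^d$.
\end{lem}

\begin{proof}
Let $x_j$ be the last variable occurring in $T$, and let $r\geq1$ be the number of distinct roots of $T$ as a polynomial in $x_j$. Under a polynomial of degree $d$, a set of $r$ points has at least $d(r-1)+1$ preimages. Comparing the roots of $T\circ f$ and $T^d$ gives $r=1$. So $f_j$ is totally ramified at the unique root of $T$. Since $f_j$ is centered, this root is $0$. Thus $T=T_1x_j^e$ with $T_1$ free of $x_j$, and the equation gives $f_j=x_j^d$ and $T_1\circ f=T_1^d$. We conclude by induction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:degree}}
Put $b=B^2(2B^2+1)^{N-1}$ and $n_0=3b+1$. Let $Z_n\subset\LL$ be the set of roots of $Q_0\cdots Q_n$. Since $F$ maps $V(Q_n)$ to $V(Q_{n+1})$,
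\begin{equation}\label{eq:invariance}
g(x,Z_n)\subseteq\sigma(Z_{n+1}).
\end{equation}

Let $s,s'\in Z_{n_0}$ and $a,a'\in k$. Then $as+a's'$ is a root of a polynomial that is monic in $y$ and has total degree at most $B^2$. If it is nonzero, the Newton polygon shows that its order is $\gamma/j$, where $1\leq j\leq B^2$ and $\gamma\in\Z^{N-1}$ has entries of size at most $B^2$. So
\begin{equation}\label{eq:finite}
\text{the nonzero elements $as+a's'$ have at most $b$ different orders.}
\end{equation}

Since $p\neq z^d$, some critical point or critical value of $p$ is nonzero. By \eqref{eq:invariance}, there is $s_0\in Z_1$ with $\bar s_0\neq0$. Put $\mu=s_0/\bar s_0$, and choose $\mu_1\in\LL$ with $\mu_1^d=\sigma(\mu)$ and leading term $x^\lambda$. The polynomial
\[
\tilde g(z)=\mu_1^{-d}g(x,\mu_1z)
\]
reduces to $p$, and its critical points form the set $Z_0/\mu_1$. By \eqref{eq:invariance}, for each $s\in Z_n$ there is $s'\in Z_{n+1}$ with
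\begin{equation}\label{eq:step}
\tilde g(s/\mu_1)=\sigma(s'/\mu),\qquad \bar s'=p(\bar s).
\end{equation}

\medskip
{\bf Step I: the map $s\mapsto\bar s$ is injective on $Z_{b+1}$.}
For $a\in k$ put
\[
\kappa_n(a)=\min\bigl\{\ord\bigl((s-s')/x^\lambda\bigr):s,s'\in Z_n,\ \bar s=\bar s'=a\bigr\}.
\]
This is positive, and we set it equal to $\infty$ when there are no two distinct such elements. If $\kappa_n(a)$ is finite, Lemma \ref{lem:spread} and \eqref{eq:step} give
\[
d\,\kappa_{n+1}(p(a))\leq e(a)\,\kappa_n(a).
\]
Because $p$ is centered, $e(a)=e(p(a))=d$ would force $a=p(a)=0$ and $p=z^d$. Hence $\kappa_{n+2}(p^2(a))<\kappa_n(a)$.

If $\kappa_{b+1}(a)$ were finite, the $b+1$ values $\kappa_{b+1+2i}(p^{2i}(a))$, for $0\leq i\leq b$, would be finite and distinct. This contradicts \eqref{eq:finite}.

\medskip
{\bf Step II: the coordinate $g$ is twisted.}
For $n\geq1$ put $\delta_n=\min_{s\in Z_n}\ord(s/\mu-\bar s)>0$. Let $1\leq n\leq b+1$. By \eqref{eq:step} and Step I, Lemma \ref{lem:rigid} applies to $S=Z_n/\mu_1$ with $\rho=d\,\delta_{n+1}$. It gives
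\begin{equation}\label{eq:close}
\ord(s/\mu_1-\bar s)\geq d\,\delta_{n+1}\qquad(s\in Z_n).
\end{equation}
Taking $s=s_0$ gives $\ord(\mu/\mu_1-1)\geq d\,\delta_{n+1}$. So \eqref{eq:close} also holds with $\mu$ in place of $\mu_1$, that is, $\delta_n\geq d\,\delta_{n+1}$.

If $\delta_2$ were finite, then $\delta_2>\delta_3>\dots>\delta_{b+2}$, again contradicting \eqref{eq:finite}. Thus $\delta_2=\infty$. The case $n=1$, with $\rho=\infty$, now gives $\mu_1=\mu$ and $\tilde g=p$. In other words,
\[
g=\mu^dp(y/\mu),\qquad\sigma(\mu)=\mu^d.
\]
The element $T=\mu^{j_0}$ is a constant multiple of $a_{j_0}$, so it is a polynomial, and it satisfies $T\circ f=T^d$. By Lemma \ref{lem:monomial}, $\mu=x^\lambda$, and $\lambda$ involves only variables with $f_j=x_j^d$. \qed

\section{Hypersurfaces with few directions at infinity}\label{sec:gap}

We keep the notation of Section \ref{sec:expansions}, with $k=\Qbar$.

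\begin{prop}\label{prop:height}
For every $H\geq1$ there are $B,\varepsilon_0>0$, depending only on $d$, $N$ and $H$, with the following property. Let $F\in\Tri(\Qbar)$ satisfy $h(F)\leq H$ and $g\neq y^d$. Let $Q$ be a squarefree admissible polynomial of degree $D\geq B$ whose shadow has at most $d^2$ distinct roots. Then $\hat h_F(Q)\geq\varepsilon_0D$.
\end{prop}

\subsection{A lemma on potentials}
For a complex polynomial $p$ of degree $d$, let $G_p=\lim d^{-n}\log^+|p^n|$. It is jointly continuous in $p$ and the variable. For a finitely supported probability measure $\nu$, let $U_\nu(\zeta)=\int\log|\zeta-z|\,d\nu(z)$. The following is an elementary relative of a theorem of Lopes \cite{Lo86}.

\begin{lem}\label{lem:potential}
Let $\mathcal K$ be a compact set of monic centered complex polynomials of degree $d$ that does not contain $z^d$. There are $R,\gamma_0>0$ such that, for every $p\in\mathcal K$ and every probability measure $\nu$ supported on at most $d^2$ points, some $\zeta_0$ with $|\zeta_0|\leq R$ satisfies
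\[
U_\nu(\zeta_0)\geq G_p(\zeta_0)+\gamma_0.
\]
\end{lem}

\begin{proof}
Otherwise there are $p_j$ and $\nu_j$ with $U_{\nu_j}\leq G_{p_j}+1/j$ on $\{|\zeta|\leq j\}$. Pass to a subsequence along which $p_j\to p$, the masses of the atoms converge, and the atoms converge in $\P^1(\C)$. An atom tending to infinity eventually contributes a nonnegative term at any fixed $\zeta$. Its mass must tend to zero, since otherwise $U_{\nu_j}(\zeta)\to+\infty$ for general $\zeta$. In the limit we obtain a probability measure $\nu$ with finite support $Z\subset\C$ and $U_\nu\leq G_p$.

The function $U_\nu-G_p$ is harmonic near infinity and vanishes there. By the maximum principle, $U_\nu=G_p$ near infinity, so $U_\nu\circ p=dU_\nu$ there. Differentiating, the rational function $\psi(\zeta)=\int(\zeta-z)^{-1}d\nu(z)$ satisfies $(\psi\circ p)\,p'=d\psi$. Comparing poles gives $p^{-1}(Z)=Z$. Hence $Z$ is one point $z_0$ and $p=(z-z_0)^d+z_0$. As $p$ is centered, $p=z^d$, a contradiction.
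\end{proof}

\subsection{Proof of Proposition \ref{prop:height}}
Let $E$ be an integer with $1\leq E\leq D$, to be chosen later. Let $s$ be the least integer with $d^s\geq2D$, so that $d^s<2dD$. For $0\leq l<D+E$, write $l=\sum_{t<s}e_td^t$ in base $d$ and put
\[
B_l=\prod_{t<s}g_t^{\,e_t}.
\]
By Lemma \ref{lem:shadow}, $B_l$ is admissible of degree $l$, with shadow $\overline{B_l}=\prod_t(p^t)^{e_t}$.

For a set $I\subseteq\{0,\dots,D+E-1\}$ of cardinality $D$, let $S_I\in K[x]$ be the determinant, in the basis $1,y,\dots,y^{D-1}$, of the remainders of $(B_l)_{l\in I}$ modulo $Q$. Define $\overline S_I\in K$ in the same way from the $\overline{B_l}$ and $\overline Q$. After the substitution $y=x^\lambda z$, these divisions take place in $\OO[z]$ and commute with reduction. Hence
\begin{equation}\label{eq:lcS}
\overline S_I=0\quad\text{or}\quad\overline S_I=\lc(S_I).
\end{equation}
Put $\Lambda_v=\log\max_I|\overline S_I|_v$. Since $\overline S_I=1$ for $I=\{0,\dots,D-1\}$, we have $\Lambda_v\geq0$ at every place.

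\medskip
{\bf Step I: an upper bound for $\sum_vn_v\Lambda_v$.}
Let $y_1,\dots,y_D$ be the roots of $Q$, and let $\Delta\in K[x]$ be its discriminant. It is nonzero because $Q$ is squarefree. We have
\[
\det\bigl(B_l(x,y_i)\bigr)_{l\in I,\,1\leq i\leq D}^{\,2}=\Delta\,S_I^2 .
\]
If $f^s(x)=\xi$, then \eqref{eq:telescope} and $l<d^s$ give
\[
\log|B_l(x,y_i)|_v\leq\log^+|g_s(x,y_i)|_v+O(s\,\ell_v(F)).
\]
Expand the determinant. At an archimedean place this costs $\log D!=O(Ds\,\ell_v(F))$. Applying $\E_s$ and using \eqref{eq:fiber}, we obtain
\[
\tfrac12\,\E_s\log|\Delta S_I^2|_v\leq d^s\cdot d^{-sN}m_v(F^s_*Q)+O(Ds\,\ell_v(F)).
\]
Choose $I$ realizing $\Lambda_v$. By Lemma \ref{lem:mahler}(1) for $f$ and \eqref{eq:lcS}, the left side is at least $\frac12\log|\lc(\Delta)|_v+\Lambda_v$. Now sum over $v$. The product formula removes $\lc(\Delta)$, and \eqref{eq:tate} gives
\begin{equation}\label{eq:upper}
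\sum_vn_v\Lambda_v\leq2dD\,\hat h_F(Q)+O(HD\log 2D).
\end{equation}

\medskip
{\bf Step II: a lower bound at half of the archimedean places.}
From here on, constants may depend on $H$. Let $\mathcal K$ be the compact set of monic centered polynomials whose largest non-leading coefficient has modulus between $e^{-4H}$ and $e^{4H}$. The coefficient vector of $p$ has height at most $H$, and $p$ has a nonzero non-leading coefficient $a$, with $h(1/a)\leq H$. So the archimedean places at which $p\in\mathcal K$ have total weight at least $1/2$. Fix such a place and regard $K$ as a subfield of $\C$.

Let $\zeta_1,\dots,\zeta_E\in\C$. Consider the linear map $\C[z]_{<D+E}\to\C^D\oplus\C^E$ that records the remainder modulo $\overline Q$ and the values at the $\zeta_i$. In the basis $1,\dots,z^{D-1},\overline Q,z\overline Q,\dots,z^{E-1}\overline Q$, its matrix is block triangular. The basis $(\overline{B_l})$ differs from this one by a unipotent matrix. Laplace expansion along the first $D$ rows therefore gives
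\begin{equation}\label{eq:laplace}
\prod_{i<j}(\zeta_j-\zeta_i)\prod_i\overline Q(\zeta_i)=\sum_I\pm\,\overline S_I\,\det\bigl(\overline{B_l}(\zeta_i)\bigr)_{l\notin I,\,1\leq i\leq E}.
\end{equation}
Uniformly for $p\in\mathcal K$ we have $\log^+|p^t|\leq d^tG_p+O(1)$, so $\log|\overline{B_l}|\leq(D+E)G_p+O(s)$. There are at most $2^{D+E}$ terms in \eqref{eq:laplace}. Hence
\begin{equation}\label{eq:minor}
\Lambda_v\geq\sum_{i<j}\log|\zeta_j-\zeta_i|+\sum_i\Bigl(\log|\overline Q(\zeta_i)|-(D+E)G_p(\zeta_i)\Bigr)-O(D\log 2D).
\end{equation}

Apply Lemma \ref{lem:potential} to the measure $\nu$ with $U_\nu=\frac1D\log|\overline Q|$, obtaining a point $\zeta_0$. By uniform continuity there is $r\in(0,1]$, depending only on $\mathcal K$, such that $G_p\leq G_p(\zeta_0)+\gamma_0/2$ on the circle of radius $r$ about $\zeta_0$. Take the $\zeta_i$ equally spaced on this circle. Then $\prod_{i<j}|\zeta_j-\zeta_i|\geq r^{E^2/2}$. Since $U_\nu$ is subharmonic, we may rotate the points so that $\sum_iU_\nu(\zeta_i)\geq E\,U_\nu(\zeta_0)$. Now \eqref{eq:minor} becomes
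\[
\Lambda_v\geq\tfrac12\gamma_0\,ED-AE^2-O(D\log 2D),
\]
where $A>0$ depends only on $\mathcal K$.

Choose $E=\lfloor\tau D\rfloor$ with $\tau=\min\{1,\gamma_0/(4A)\}$. This choice is the same at every place, and $E\geq1$ for large $D$. It gives $\Lambda_v\geq\frac14\gamma_0ED-O(D\log 2D)$. The remaining $\Lambda_v$ are nonnegative, so \eqref{eq:upper} yields
\[
2dD\,\hat h_F(Q)\geq\tfrac18\gamma_0\tau D^2-O(D\log 2D).
\]
For $D$ large in terms of $d$, $N$ and $H$, this is the required bound. \qed

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
{\bf The inequalities.} The upper bound is in Proposition \ref{prop:linear}. That proposition also gives $h(F)=O(\hc(F)+1)$. So for the lower bound it is enough to bound $\hc(F)$ below by a positive constant when $F$ is not a twisted product.

By \eqref{eq:split}, discarding the last coordinates does not increase the critical height. The first coordinate is always twisted, so we may assume that $N\geq2$ and that $g$ is not twisted. In particular $g\neq y^d$. We may also assume $\hc(F)\leq1$, and then $h(F)\leq H$ for some $H=H(d,N)\geq1$.

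Take $B$ and $\varepsilon_0$ from Proposition \ref{prop:height}, with $B$ a positive integer, and take $n_0$ from Proposition \ref{prop:degree}. Since $g$ is not twisted, $\deg Q_n>B$ for some $n\leq n_0$. By Lemma \ref{lem:shadow}, Proposition \ref{prop:height} applies to $Q_n$. As $Q_n$ divides $F^n_*P$,
\[
\hc(F)\geq\hat h_F(P)=d^{-nN}\hat h_F(F^n_*P)\geq d^{-n_0N}\hat h_F(Q_n)\geq d^{-n_0N}\varepsilon_0 .
\]

\medskip
{\bf The exceptional set.} Let $\mathcal P_m$ be the affine space of monic centered polynomials $p$ of degree $d$ with $p(\omega z)=\omega^dp(z)$ whenever $\omega^m=1$. Fix a set of indices $j$ for which we require $f_j=x_j^d$, and fix the exponents $\lambda_{ij}$. The corresponding twisted products form a linear space. In it, each remaining $p_i$ ranges freely over $\mathcal P_{m_i}$, where $m_i$ is the common denominator of the $\lambda_{ij}$. Finitely many such spaces cover the set of twisted products, since $p_i=z^d$ unless $m_i\leq d$ and $\sum_j\lambda_{ij}\leq1$. This set is therefore closed, and it contains $\{\hc<\varepsilon\}$ for $\varepsilon\leq c_1$.

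Suppose $g=M^dp(y/M)$ is twisted. If $f^n(x)=\xi$, then $|M(x)|_v=1$ and $|g_n(x,cM)|_v=|p^n(c)|_v$. So \eqref{eq:fiber} gives $\hat h_F(P)=\hc(p)$. Hence a twisted product satisfies
\[
\hc(F)=\sum_i\hc(p_i).
\]
It remains to show that $\{\hc<\varepsilon\}$ is Zariski dense in $\mathcal P_m$ for every $\varepsilon>0$.

Put $r=\dim\mathcal P_m$. On a finite cover of $\mathcal P_m$ we can mark critical points $z_1,\dots,z_r$ so that every critical point is either $\omega z_i$ with $\omega^m=1$, or a fixed point at $0$. Give $z_i$ weight $1$ and the coefficients their usual weights. The leading form of $p^n(z_i)$ is $p(z_i)^{d^{n-1}}$, and these forms vanish simultaneously only at $z^d$. So $(p^n(z_i))_i$ is a finite map onto $\A^r$, and the polynomials for which all $p^n(z_i)$ are roots of unity are Zariski dense. For these, \eqref{eq:tate} and Proposition \ref{prop:linear} with $N=1$ give
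\[
d^n\hc(p)=O(h(p)+1)=O(\hc(p)+1).
\]
For large $n$ this implies $\hc(p)<\varepsilon$. \qed

\subsection{Implication on postcritically finite maps}

\begin{proof}[Proof of Corollary \ref{cor:pcf}]
The critical locus of $F$ is the union of $V(P)$ and the pullback of the critical locus of $f$. So $F$ is PCF if and only if $f$ is PCF and the images $F^n(V(P))$ have finitely many components in total. In that case the degrees of the $Q_n$ are bounded, and Proposition \ref{prop:degree} with $k=\C$ shows that $g$ is twisted.

Now let $g=M^dp(y/M)$ be twisted, and let $m$ be the common denominator of the exponents of $M$. Put $\Sigma_z=V(y^m-z^mM^m)$. Then $V(P)$ is the union of the $\Sigma_c$ with $p'(c)=0$, and $F(\Sigma_z)\subseteq\Sigma_{p(z)}$. Two hypersurfaces $\Sigma_z$ and $\Sigma_{z'}$ share a component only if $z^m=z'^m$. So the images of $V(P)$ have finitely many components exactly when $p$ is PCF. The corollary follows by induction on $N$.
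\end{proof}

\begin{thebibliography}{DFR25}

\bibitem[Ba06]{Ba06} M. Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. 13 (2006).

\bibitem[BD13]{BD13} M. Baker and L. DeMarco, \emph{Special curves and postcritically finite polynomials}, Forum Math. Pi 1 (2013).

\bibitem[BEK12]{BEK12} X. Buff, A. Epstein and S. Koch, \emph{B\"ottcher coordinates}, Indiana Univ. Math. J. 61 (2012).

\bibitem[DAO]{DAO} \emph{A proof of DAO}, preprint, arXiv:2612.28537.

\bibitem[DFR25]{DFR25} R. Dujardin, C. Favre and M. Ruggiero, \emph{Polynomial skew products with small relative degree}, arXiv:2507.09197.

\bibitem[FG22]{FG22} C. Favre and T. Gauthier, \emph{The arithmetic of polynomial dynamical pairs}, Ann. of Math. Studies 214, Princeton University Press, 2022.

\bibitem[GT26]{GT26} T. Gauthier and J. Taflin, \emph{Sparsity and uniformity in dynamical Manin--Mumford problems}, arXiv:2610.15169.

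\bibitem[GTV]{GTV} T. Gauthier, J. Taflin and G. Vigny, \emph{Sparsity of postcritically finite maps of $\P^k$ and beyond: a complex analytic approach}, arXiv:2305.02246.

\bibitem[In12]{In12} P. Ingram, \emph{A finiteness result for post-critically finite polynomials}, Int. Math. Res. Not. (2012).

\bibitem[In16]{In16} P. Ingram, \emph{Rigidity and height bounds for certain post-critically finite endomorphisms of $\P^N$}, Canad. J. Math. 68 (2016).

\bibitem[JX23]{JX23} Z. Ji and J. Xie, \emph{DAO for curves}, preprint, 2023.

\bibitem[Lo86]{Lo86} A. Lopes, \emph{Equilibrium measures for rational maps}, Ergodic Theory Dynam. Systems 6 (1986).

\bibitem[NZ26]{NZ26} C. Noytaptim and X. Zhong, \emph{Unlikely intersections in families of polynomial skew products}, arXiv:2604.04881.

\bibitem[Zh95]{Zh95} S.-W. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995).

\bibitem[Zh26]{Zh26} Y. Zhang, \emph{Special regular polynomial skew products}, arXiv:2604.12173.

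\end{thebibliography}

\end{document}
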